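\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\DeclareMathOperator\Ai{Ai}
\DeclareMathOperator\Bi{Bi}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}
\numberwithin{equation}{section}
\def\a{\alpha}
\def\l{\lambda}
\def\e{\varepsilon}

\begin{document}

\title{A short proof of the singular connection formulas for the inhomogeneous Painlev\'e II equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the asymptotics and connection formulas for the real solutions of
$$
u''(x)=2u^3(x)+xu(x)-\a, \qquad \a\in\mathbb{R},
$$
that decay as $x\to+\infty$ and have infinitely many poles on the negative axis. The formulas are due to Kapaev, and Hu proved them by nonlinear steepest descent. Our proof uses no Riemann--Hilbert problem. It rests on one contour integral, first-order averaging for $1/u$, and one limit to Weber's equation. Half-integer values of $\a$ need no special treatment, and the estimate at $-\infty$ holds uniformly through the poles.
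\end{abstract}

\section{Introduction and statement of results}

We study the second Painlev\'e equation (PII)
\begin{equation}\label{PII}
u''=2u^3+xu-\a, \qquad \a\in\mathbb{R}.
\end{equation}
Each local solution extends to a meromorphic function on $\mathbb{C}$; see \cite{GLS,HL}. We call a solution \emph{real} if it is real on the real axis away from its poles.

For $\a=0$, the real solutions that decay at $+\infty$ behave there like $k\Ai(x)$. They are the oscillatory Ablowitz--Segur solutions if $|k|<1$ \cite{AS}, the Hastings--McLeod solutions if $|k|=1$ \cite{HM}, and singular solutions if $|k|>1$. For general $\a$, the term $k\Ai(x)$ is added to a background with the expansion
\begin{equation}\label{series}
\frac{\a}{x}\sum_{n=0}^\infty\frac{a_n}{x^{3n}},\qquad a_0=1,\quad
a_{n+1}=(3n+1)(3n+2)a_n-2\a^2\sum_{j+l+m=n}a_ja_la_m ,
\end{equation}
and the threshold becomes $|k|=|\cos\pi\a|$. The solutions below and at the threshold are studied in \cite{CKV,DH1,DH2}.

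Above the threshold, the asymptotics and connection formulas were found by Kapaev with the isomonodromy method \cite{Kap92}; see also \cite{Kap88} and his appendix to \cite{IN}. Riemann--Hilbert (RH) proofs came later. Its and Kapaev \cite{IK} treated $x\to+\infty$ for $\a-\frac12\notin\mathbb{Z}$, Bothner and Its \cite{BI} treated $x\to-\infty$ for $\a=0$, and Hu \cite{Hu} proved the result for every real $\a$. Hu's proof carries out a steepest descent analysis at each end of the axis. It needs a model problem solved by Hankel functions, an opening of lenses, a global parametrix, two parabolic cylinder parametrices with meromorphic corrections, and a dressing transformation to remove the poles that these corrections create.

The aim of this paper is to prove the same theorem by elementary arguments about differential equations.

\subsection{Our results}

\begin{theorem}\label{main}
For each $\a\in\mathbb{R}$ there is a real solution $B(x;\a)$ of \eqref{PII}, with asymptotic expansion \eqref{series} as $x\to+\infty$, such that the following holds. For every real $k$ with $|k|>|\cos\pi\a|$, equation \eqref{PII} has a real solution $u(x;\a)$ with these two properties.
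\begin{itemize}
\item[(a)] As $x\to+\infty$,
\begin{equation}\label{pos}
u(x;\a)=B(x;\a)+k\Ai(x)\bigl(1+O(x^{-3/2})\bigr).
\end{equation}
\item[(b)] As $x\to-\infty$ through all real values,
\begin{equation}\label{neg}
\frac{\sqrt{-x}}{u(x;\a)}=\sin\Bigl\{\frac23(-x)^{3/2}+\frac34d^2\ln(-x)+\phi\Bigr\}+O\bigl((-x)^{-3/2}\bigr),
\end{equation}
where
\begin{align}
d^2&=\frac1\pi\ln\bigl(k^2-\cos^2\pi\a\bigr),\label{d}\\
\phi&=\frac{3\ln2}{2}d^2-\arg\Gamma\Bigl(\frac12+\frac i2d^2\Bigr)-\arg(-\sin\pi\a-ik).\label{phi}
\end{align}
\end{itemize}
\end{theorem}

The real number $d^2$ may have either sign. Theorem \ref{main} contains \cite[Thm.~1]{Hu}. There the error in (a) is $O(x^{-3/4})$, and (b) is stated for $u$ itself, away from the zeros of the denominator and with a further additive error $O((-x)^{-1})$. Remark \ref{rmk-B} shows that $k$ has the same normalization in both statements.

The substitution $(u,B,\a,k)\mapsto(-u,-B,-\a,-k)$ preserves \eqref{PII}, \eqref{pos} and $d^2$, and shifts $\phi$ by $\pi$. It therefore preserves the theorem, and \emph{from now on $\a\ge0$}.

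We construct solutions at each end of the axis, compute one Stokes multiplier for each, and match. Three observations keep this short.
\begin{itemize}
\item A single scalar identity shows that the Stokes multiplier determines the solution, and also evaluates the multiplier at $+\infty$.
\item The function $1/u$ and a modified energy satisfy a polynomial system, to which first-order averaging applies across the poles. This gives \eqref{neg} with its error term, for arbitrary real $d^2$ and $\phi$.
\item It then suffices to compute the Stokes multiplier as a limit along a sequence of poles. This involves one double turning point and no rate of convergence.
\end{itemize}
Apart from the meromorphy of $u$, we quote only the classical theory of differential equations and standard formulas for the Airy, Weber and Gamma functions.

The overall plan is the direct isomonodromy method of \cite{FN,IN,Kap92}. The closest rigorous argument of this kind that we know is that of Bassom, Clarkson, Law and McLeod \cite{BCLM}, who treat the Ablowitz--Segur solutions for $\a=0$ by uniform approximation at turning points. Several ingredients also have predecessors. Our identity is a scalar counterpart of the comparison of two RH problems in \cite{IK}. Adding $u'/u$ to the energy is a device from proofs of the Painlev\'e property \cite{GLS,HL,Ste}. The reduction of the Lax pair to an anharmonic oscillator at a pole goes back to \cite{IN}; see also \cite{BCG,Mas}.

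\subsection{The linear problem for PII}\label{sec-lax}

We use the Lax pair of Flaschka and Newell \cite{FN} in its well-known Schr\"odinger form, which is associated with the Painlev\'e XXXIV equation; cf.\ \cite{IKO}. For a solution $u$ of \eqref{PII}, put $V=u^2-u'$ and $w=2V+x$. Differentiation gives
\begin{equation}\label{V}
V'=\a-uw,\qquad V''=(V+u^2)w-(2\a+1)u,\qquad V'''=V'w+2Vw'.
\end{equation}
The last equation is the compatibility condition of
\begin{equation}\label{lax}
Y_x=UY,\qquad \l Y_\l=AY,
\end{equation}
where
\begin{equation*}
U=\begin{pmatrix}0&1\\V-\l^2&0\end{pmatrix},\qquad
A=\begin{pmatrix}-V'&4\l^2+w\\(4\l^2+w)(V-\l^2)-V''&1+V'\end{pmatrix}.
\end{equation*}
Here $x$ is not a pole of $V$, and $\l$ lies on the Riemann surface of the logarithm. We write $y$ for the first component of $Y$, and set $\theta=i(\frac43\l^3+x\l)$.

\subsubsection*{The point $\l=\infty$}

If the second component of $Y$ is divided by $\l$, the $\l$-equation has rank three at infinity, and its leading coefficient is a constant matrix with eigenvalues $\pm4i$. Writing $Y=y\,(1,m)^T$, we have
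\begin{equation*}
\l m_\l=(4\l^2+w)(V-\l^2-m^2)+(1+2V')m-V''.
\end{equation*}
The formal solutions of this equation are $m=\pm i(\l-\frac{V}{2\l})+\frac{V'}{4\l^2}+O(\l^{-3})$. The first row of $A$ then gives $y_\l/y=\pm\theta_\l+O(\l^{-2})$. So there are two formal solutions, exchanged by $\l\mapsto-\l$, with
\begin{equation}\label{formal}
y=e^{\pm\theta}\Bigl(1\pm\frac{ih(x)}{2\l}+O(\l^{-2})\Bigr),\qquad m=\pm i\l+O(\l^{-1}).
\end{equation}

The classical existence theorem at an irregular singular point (see \cite{FIKN,Was}) gives, for each $j\in\mathbb{Z}$, a unique solution $Y_j$ of the $\l$-equation that has the expansion \eqref{formal}, with sign $(-1)^{j+1}$, in closed subsectors of
\begin{equation}\label{sector}
\bigl|\arg\l-(2j-1)\pi/6\bigr|<\pi/2 .
\end{equation}
It is holomorphic in $x$, and the expansion is locally uniform in $x$. In any direction with $|\arg\l-(2j-1)\pi/6|<\pi/6$, the solutions that decay are the multiples of $Y_j$.

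By compatibility, $\partial_xY_j-UY_j$ is such a solution. By \eqref{formal} its first component is $O(\l^{-1})y_j$, so it vanishes. Thus $Y_j$ solves both equations \eqref{lax}. Inserting \eqref{formal} in $y_{xx}=(V-\l^2)y$ gives
\begin{equation}\label{h}
h'=-V.
\end{equation}
Since $\operatorname{tr}A=1$, the two quantities $\det(Y_{j\pm1},Y_j)/\l$ do not depend on $\l$. By \eqref{formal} they are equal and nonzero. Hence
\begin{equation}\label{stokes}
Y_{j+1}=Y_{j-1}-is_jY_j .
\end{equation}
The \emph{Stokes multipliers} $s_j$ do not depend on $x$, because all the $Y_j$ solve $Y_x=UY$.

As $A$ is even in $\l$, the operator $(MY)(\l)=Y(e^{-\pi i}\l)$ acts on solutions, and $MY_j=Y_{j+3}$. Therefore $s_{j+3}=s_j$, and \eqref{stokes} gives
\begin{equation}\label{M}
\begin{aligned}
MY_0&=-is_2Y_0+(1-s_1s_2)Y_1,\\
MY_1&=(1-s_2s_3)Y_0-i(s_1+s_3-s_1s_2s_3)Y_1 .
\end{aligned}
\end{equation}

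\subsubsection*{The point $\l=0$}

By \eqref{V}, the matrix $A$ has determinant $-\a(1+\a)$ at $\l=0$, so its eigenvalues there are $-\a<1+\a$. Frobenius theory in the variable $\l^2$ gives three facts, which hold whether or not logarithms occur:
\begin{itemize}
\item every solution is $O(|\l|^{-\a})$ as $\l\to0$ with $\arg\l$ bounded;
\item some nonzero solution equals $\l^{1+\a}$ times an entire function of $\l^2$;
\item the eigenvalues of $M$ are $e^{\pi i\a}$ and $-e^{-\pi i\a}$.
\end{itemize}
Taking the trace in \eqref{M}, we obtain
\begin{equation}\label{cubic}
s_1+s_2+s_3-s_1s_2s_3=-2\sin\pi\a .
\end{equation}
If $u$ and $x$ are real, then $\overline{Y_j(\bar\l)}=Y_{1-j}(\l)$, so $s_3=s_0=\bar s_1$. For a real solution, \eqref{cubic} thus reads
\begin{equation}\label{real}
(|s_1|^2-1)\,s_2=2(\re s_1+\sin\pi\a).
\end{equation}

\medskip
Section \ref{sec-id} proves the comparison identity. Sections \ref{sec-pos} and \ref{sec-neg} construct the solutions at $+\infty$ and at $-\infty$ and compute $s_1$ for each. Section \ref{sec-proof} matches them.

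\section{A comparison identity}\label{sec-id}

Let $u$ and $\tilde u$ solve \eqref{PII} with the same $\a$. A tilde marks the objects attached to $\tilde u$.

\begin{prop}\label{prop-id}
Suppose that $s_2=\tilde s_2=0$. Then, away from the poles of $V$ and $\tilde V$,
\begin{equation}\label{identity}
\tilde h(x)-h(x)=\frac{i(\tilde s_1-s_1)}{\pi}\int_{L}\tilde y_1(x,\l)\,y_1(x,\l)\,d\l ,
\end{equation}
where $L$ runs from $\infty e^{5\pi i/6}$ to $\infty e^{\pi i/6}$ in $0<\arg\l<\pi$. If also $s_1=\tilde s_1$, then $u=\tilde u$.
\end{prop}

\begin{proof}
We first show that $G=\tilde y_0y_1-\tilde y_1y_0$ is an odd entire function of $\l$. By \eqref{M} and \eqref{cubic},
\begin{equation*}
MY_0=Y_1,\qquad MY_1=Y_0+2i\sin(\pi\a)\,Y_1,
\end{equation*}
and the same holds with tildes. Hence $G(e^{-\pi i}\l)=-G(\l)$, so $G$ is single-valued and odd. The eigenspace of $M$ for $-e^{-\pi i\a}$ is spanned by $Y_0-e^{-\pi i\a}Y_1$. It contains the Frobenius solution of exponent $1+\a$, so $Y_0-e^{-\pi i\a}Y_1=O(|\l|^{1+\a})$, and likewise with tildes. Therefore
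\begin{equation*}
G=(\tilde y_0-e^{-\pi i\a}\tilde y_1)\,y_1-\tilde y_1\,(y_0-e^{-\pi i\a}y_1)=O(|\l|),\qquad \l\to0,
\end{equation*}
and the singularity at the origin is removable.

By \eqref{stokes} we also have $G=\tilde y_2y_1-\tilde y_1y_2+i(\tilde s_1-s_1)\tilde y_1y_1$. Since $y_1=y_3$ and $\tilde y_1=\tilde y_3$, the expansions of $y_1$ and $\tilde y_1$ hold for $-\pi/3<\arg\l<4\pi/3$. So \eqref{formal} gives, as $\l\to\infty$,
\begin{equation*}
G=\frac{i(h-\tilde h)}{\l}+O(\l^{-2})+
\begin{cases}
0,&-\pi/6\le\arg\l\le\pi/6,\\
i(\tilde s_1-s_1)\tilde y_1y_1,&\pi/6\le\arg\l\le5\pi/6.
\end{cases}
\end{equation*}
An odd entire function has an even primitive. Hence the integral of $G$ over the half circle $|\l|=R$, $-\pi/6\le\arg\l\le5\pi/6$, is zero. Letting $R\to\infty$ gives \eqref{identity}.

If $s_1=\tilde s_1$, then $h=\tilde h$, and $V=\tilde V$ by \eqref{h}. Now \eqref{V} gives $(u-\tilde u)w=0$. If $w$ vanished identically, \eqref{V} would give $\a=V'=-\frac12$, contrary to $\a\ge0$. So $u=\tilde u$.
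\end{proof}

\section{Asymptotics as $x\to+\infty$}\label{sec-pos}

In this section we prove the following statement.

\begin{prop}\label{prop-pos}
There are real solutions $u_k$, $k\in\mathbb{R}$, each with the expansion \eqref{series}, such that
\begin{equation*}
s_2=0,\qquad s_1=-\sin\pi\a-ik,\qquad u_k=u_0+k\Ai(x)\bigl(1+O(x^{-3/2})\bigr)\quad\text{as }x\to+\infty.
\end{equation*}
\end{prop}

\subsection{The decaying solutions}

On $[x_0,\infty)$ with $x_0\ge1$, the equation $v''-xv=f$ has the solution
\begin{equation*}
(\mathcal Gf)(x)=-\pi\Ai(x)\int_{x_0}^x\Bi(z)f(z)\,dz-\pi\Bi(x)\int_x^\infty\Ai(z)f(z)\,dz .
\end{equation*}
By the asymptotics of the Airy functions \cite[\S9.7]{NIST}, the bound $|f|\le x^{-n}$ implies $|\mathcal Gf|\le C_nx^{-n-1}$ and $|(\mathcal Gf)'|\le C_nx^{-n-1/2}$, with $C_n$ independent of $x_0$. So for large $x_0$ the map $u\mapsto\mathcal G(2u^3-\a)$ is a contraction on the real continuous functions with $\sup x|u|\le C_0\a+1$. Its fixed point $u_*=O(x^{-1})$ is a real solution of PII.

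The sum of the first $N\geq1$ terms of \eqref{series} satisfies PII up to $O(x^{-3N})$. Its difference $v$ from $u_*$ therefore satisfies $v''-xv=f$ with $f=O(x^{-2})v+O(x^{-3N})$. As $v$ is bounded, $v-\mathcal Gf$ is a multiple of $\Ai$. Thus a bound $v=O(x^{-n})$ improves to $v=O(x^{-n-3}+x^{-3N-1})$. Iterating, we find $v=O(x^{-3N-1})$ and $v'=O(x^{-3N-1/2})$. So $u_*$ has the expansion \eqref{series}, and $u_*'=O(x^{-2})$.

Next fix $c\in\mathbb{C}$. The function $u=u_*+c\Ai(x)g(x)$ solves PII if
\begin{equation*}
g(x)=1+2\int_x^\infty\frac{1}{\Ai^2(z)}\int_z^\infty\bigl[\Ai^2\cdot(u^2+uu_*+u_*^2)\,g\bigr](z')\,dz'\,dz .
\end{equation*}
We have $\Ai^{-2}(z)\int_z^\infty\Ai^2(z')\,z'^{-2}dz'=O(z^{-5/2})$. So, on a sufficiently distant half-line, the right side is a contraction on the ball $\sup|g|\le2$. Its fixed point satisfies $g=1+O(x^{-3/2})$ and $g'=O(x^{-5/2})$. We obtain a solution with
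\begin{equation}\label{family}
u=u_*+c\Ai(x)\bigl(1+O(x^{-3/2})\bigr),\qquad V=O(x^{-2}),
\end{equation}
and it is real when $c$ is real.

\subsection{Their Stokes multipliers}

Let $u$ be as in \eqref{family}, let $x$ be large, and let $\im\l>0$. The equation $y_{xx}=(V-\l^2)y$ has the Jost solution $y=e^\theta\mu$, defined by
\begin{equation*}
\mu(x,\l)=1+\int_x^\infty\frac{e^{2i\l(z-x)}-1}{2i\l}\,V(z)\mu(z,\l)\,dz .
\end{equation*}
Iteration shows that $\mu$ is holomorphic in $\l$ and that
\begin{equation}\label{jost}
|\mu-1|\le e^{C/(x|\l|)}-1 .
\end{equation}
For fixed $\l$ and $x\to+\infty$, the integral equation gives $\mu_x=O(x^{-2})$, and Cauchy's estimate gives $\mu_\l\to0$.

Put $Y=(y,y_x)^T$. By compatibility, $\l Y_\l-AY$ solves the $x$-equation in \eqref{lax}. Its first component is
\begin{equation*}
e^\theta\bigl(\l\mu_\l+(V'-2i\l V)\mu-(4\l^2+w)\mu_x\bigr).
\end{equation*}
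Here $V'=\a-uw\to0$, so this is $o(y)$ as $x\to+\infty$. Solutions independent of $y$ grow exponentially, and hence $\l Y_\l=AY$. By \eqref{jost}, $y\sim e^\theta$ as $\l\to\infty$ along both rays $\arg\l=\pi/6$ and $\arg\l=5\pi/6$. Thus $y=y_1=y_3$, which means that $s_2=0$. Moreover \eqref{jost} gives $h=O(x^{-1})$, so $h=\int_x^\infty V$ by \eqref{h}.

Now apply \eqref{identity} to the pair $u_*$, $u$. Its left side is
\begin{equation*}
h-h_*=u-u_*+\int_x^\infty(u^2-u_*^2)\,dz=(c+o(1))\Ai(x).
\end{equation*}
On the right side, move $L$ to the line $\im\l=\frac12\sqrt x$. On this line $\mu=1+O(x^{-3/2})$ for both solutions, and $|e^{2\theta}|=\exp(-\frac23x^{3/2}-4\sqrt x\,(\re\l)^2)$. Thus $\int|e^{2\theta}|\,|d\l|=O(\Ai(x))$, while Airy's integral gives $\int e^{2\theta}d\l=\pi\Ai(x)$. The right side of \eqref{identity} is therefore $i(s_1-s_{1*})(1+o(1))\Ai(x)$, and we conclude that
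\begin{equation*}
s_1=s_{1*}-ic .
\end{equation*}
Since $u_*$ is real, \eqref{real} gives $s_{1*}=-\sin\pi\a-ik_*$ for some real $k_*$. Taking for $u_k$ the solution \eqref{family} with $c=k-k_*$ proves Proposition \ref{prop-pos}. \qed

\begin{rmk}\label{rmk-B}
We shall take $B=u_0$. In \cite[Sec.~3.2]{Hu}, the background is instead the real part of the solution with $s_2=s_3=0$. (A column $(\psi_1,\psi_2)^T$ of the matrix $\Psi$ in \cite{Hu,IK} corresponds to $y=\psi_2+i\psi_1$, so the multipliers there are our $s_1,-s_2,s_3$.) The construction above allows complex $k$, and by Proposition \ref{prop-id} that solution is $u_k$ with $k=-i\sin\pi\a$. Its real part is $u_0+O(x^{-3/2}\Ai(x))$. So \eqref{pos} holds with the same $k$ for either choice of $B$.
\end{rmk}

\section{Asymptotics as $x\to-\infty$}\label{sec-neg}

Throughout this section $\beta$ and $\phi$ are arbitrary real numbers, and
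\begin{equation*}
t=(-x)^{3/2},\qquad \Phi(t)=\frac23t+\beta\ln t+\phi .
\end{equation*}

\subsection{Averaging through the poles}

In terms of $q=1/u$ and $K=u'^2-u^4-xu^2+2\a u+u'/u$, PII becomes the polynomial system
\begin{equation}\label{qK}
q''=xq-3\a q^2+2q^2q'+2Kq^3,\qquad K'=\a q-qq'-Kq^2,
\end{equation}
with the constraint
\begin{equation}\label{constraint}
E:=q'^2-1-xq^2+2\a q^3-q^3q'-Kq^4=0 .
\end{equation}
We need only the converse. Along any solution of \eqref{qK} one finds $E'=q^2E$, so the constraint persists if it holds at one point. It then gives $2q'^2-qq''=2+xq^2-\a q^3$, which is PII for $u=1/q$.

For $x<0$, introduce new unknowns by
\begin{equation}\label{polar}
\sqrt{-x}\,q=\xi=r\sin\psi,\qquad -q'=\eta=r\cos\psi,\qquad K=-2b\sqrt{-x}.
\end{equation}

\begin{prop}\label{prop-neg}
The system \eqref{qK}, \eqref{constraint} has a real solution, defined for all large $t$, such that
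\begin{equation}\label{avg}
r=1+O(t^{-1}),\qquad b=\beta+O(t^{-1}),\qquad \psi=\Phi(t)+O(t^{-1}).
\end{equation}
\end{prop}

\begin{proof}
With a dot for $d/dt$, the system \eqref{qK} reads
\begin{equation*}
\dot\xi=\frac23\eta+\frac{\xi}{3t},\qquad
\dot\eta=-\frac23\xi-\frac{2\xi^2(3\a+2\eta+4b\xi)}{3t},\qquad
\dot b=\frac{\a\xi+\xi\eta+b(2\xi^2-1)}{3t},
\end{equation*}
and the constraint is $r^2=1-\xi^3(2\a+\eta+2b\xi)/t$. Suppose that, on an interval within $t\ge1$, a solution stays in the compact set $\mathcal D=\{\frac12\le r\le2,\ |b-\beta|\le1\}$. Then $r=1+O(t^{-1})$. Using $\dot\psi=(\eta\dot\xi-\xi\dot\eta)/r^2$, we get
\begin{equation}\label{slow}
\dot\psi=\frac23+\frac{b+F_1(\psi,b)}{t}+O(t^{-2}),\qquad \dot b=\frac{F_2(\psi,b)}{t}+O(t^{-2}),
\end{equation}
where the implied constants depend only on $\a$ and $\beta$, and
\begin{align*}
F_1&=\tfrac13\sin\psi\cos\psi+2\a\sin^3\psi+\tfrac43\sin^3\psi\cos\psi+b\bigl(\tfrac83\sin^4\psi-1\bigr),\\
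F_2&=\tfrac13\bigl(\a\sin\psi+\sin\psi\cos\psi-b\cos2\psi\bigr).
\end{align*}
Each $F_j$ has mean zero in $\psi$. So it has a primitive $\hat F_j$ in $\psi$ that is periodic in $\psi$ and affine in $b$. By \eqref{slow},
\begin{equation}\label{parts}
\frac{F_j}{t}=\frac{d}{dt}\Bigl(\frac{3\hat F_j}{2t}\Bigr)+O(t^{-2}).
\end{equation}

For large $n$, choose $t_n\to\infty$ with $\Phi(t_n)=2\pi n$. Solve the system backwards from $t_n$ with the data $r=1$, $\psi=2\pi n$, $b=\beta$, which satisfy the constraint. As long as the solution stays in $\mathcal D$, we may integrate \eqref{slow} over $[t,t_n]$ with the help of \eqref{parts}, first for $b$ and then for $\psi$. This gives \eqref{avg} with constants independent of $n$.

Fix $T$ so large that, for $t\ge T$, these bounds place the solution in the interior of $\mathcal D$. Then the solution cannot leave $\mathcal D$ on $[T,t_n]$, and \eqref{avg} holds on this whole interval. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly on $[T,\infty)$. The limit is the required solution.
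\end{proof}

\subsection{The Stokes multiplier at a pole}

\begin{prop}\label{prop-s1}
The real solution $u=1/q$ of PII given by Proposition \ref{prop-neg} has
\begin{equation}\label{s1}
s_1=\frac{\sqrt{2\pi}\,e^{\pi\beta/2}}{\Gamma(\frac12+i\beta)}\,e^{i(3\beta\ln2-\phi)} .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{avg}, there is a sequence of points $x\to-\infty$ at which $\psi\in2\pi\mathbb{Z}$. We compute $s_1$ along this sequence.

\medskip\noindent\emph{Step 1: the equation at a pole.}
At such a point $q=0$, $q'=-1$ and $q''=0$, so $V=(1+q')/q^2$ is holomorphic there. Substituting $q'=Vq^2-1$ in \eqref{constraint} gives
\begin{equation*}
2V+x=(1+2\a)q+(V^2-K)q^2-Vq^3 .
\end{equation*}
Hence $w=0$, $V'=-1-\a$ and $V''=\frac14x^2-K$ at this point, and
\begin{equation*}
A=\begin{pmatrix}1+\a&4\l^2\\K-\frac14(4\l^2+x)^2&-\a\end{pmatrix}.
\end{equation*}
For $f=y/\l$, the $\l$-equation becomes
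\begin{equation*}
f_{\l\l}+\Bigl((4\l^2+x)^2-4K-\frac{\a(\a-1)}{\l^2}\Bigr)f=0 .
\end{equation*}
Put $\l=\sqrt{-x}\,(\frac12+\e\zeta)$ with $\e=(8t)^{-1/2}$. For the rest of the proof a prime denotes $d/d\zeta$. Then $\theta=i(-\frac13t+\frac14\zeta^2+\frac16\e\zeta^3)$, and
\begin{equation}\label{weber}
f''+Qf=0,\qquad Q=p^2+b-\frac{4\a(\a-1)\e^2}{(1+2\e\zeta)^2},\qquad p=\frac12\zeta(1+\e\zeta).
\end{equation}

\medskip\noindent\emph{Step 2: three solutions that are continuous at $\e=0$.}
This is the usual Liouville--Green construction; cf.\ \cite[Ch.~6]{Olver}. Regard $\e\in[0,1]$ and $b\in[\beta-1,\beta+1]$ as free parameters. All bounds in this step are uniform in them. For $j=0,1,2$, let $\sigma_j=(-1)^{j+1}$ and let $\ell_j$ be the ray $\arg\zeta=\omega_j$, where
\begin{equation*}
\omega_0=-\pi/6,\qquad\omega_1=\pi/6,\qquad\omega_2=7\pi/12 .
\end{equation*}
On these rays $|1+\delta\zeta|\ge\frac12(1+\delta|\zeta|)$ for every $\delta\ge0$. Hence $|p|\ge|\zeta|/4$, $p'/p=O(\zeta^{-1})$, $p''/p=O(\zeta^{-2})$, and the last term of $Q$ is $O(\zeta^{-2})$. Define
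\begin{equation*}
S=\frac{\zeta^2}{4}+\frac{\e\zeta^3}{6}+b\ln\zeta-b\ln(1+\e\zeta),\qquad P=S'=p+\frac{b}{2p},
\end{equation*}
and take $P^{-1/2}=\sqrt2\,\zeta^{-1/2}(1+\e\zeta)^{-1/2}(1+\frac{b}{2p^2})^{-1/2}$, with principal branches throughout. For a large fixed $R$ and $|\zeta|\ge R$, the bounds above give
\begin{equation*}
\rho:=Q-P^2+P^{1/2}(P^{-1/2})''=O(\zeta^{-2}),\qquad \rho/P=O(\zeta^{-3}).
\end{equation*}
Also $\sigma_j\im S$ increases along $\ell_j$ for $|\zeta|\ge R$, because $\sigma_j\sin2\omega_j>0$, $\sigma_j\sin3\omega_j>0$ and $P-p=O(\zeta^{-1})$.

By variation of constants, $f_j=P^{-1/2}e^{i\sigma_jS}g_j$ solves \eqref{weber} on $\ell_j$ if
\begin{equation*}
g_j(\zeta)=1+\int_\zeta^{\infty e^{i\omega_j}}\frac{1-e^{2i\sigma_j(S(z)-S(\zeta))}}{2i\sigma_j}\,\frac{\rho(z)}{P(z)}\,g_j(z)\,dz .
\end{equation*}
The exponential has modulus at most one, so the kernel is $O(z^{-3})$. Iteration therefore converges uniformly, and $g_j\to1$ at infinity. By dominated convergence, $g_j(\zeta)$ and $g_j'(\zeta)$ are continuous in $(\e,b)$. Continuing $f_j$ along $\ell_j$ to the origin by \eqref{weber}, we see that $f_j(0)$ and $f_j'(0)$ are continuous in $(\e,b)$, including at $\e=0$.

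\medskip\noindent\emph{Step 3: the limit.}
At one of our poles $\e>0$. The ray $\ell_j$ lies in $|\arg\l|<\pi$ and tends to infinity in a direction in which $y_j$ decays. Along it $P^{-1/2}\sim\sqrt{-2\e x}/\l$ and
\begin{equation*}
iS=\theta+i\chi+o(1),\qquad \chi=\frac t3+\frac b2\ln(8t).
\end{equation*}
Therefore $f_j=\sqrt{-2\e x}\,e^{i\sigma_j\chi}y_j/\l$, and \eqref{stokes} becomes
\begin{equation}\label{rel-eps}
f_0-f_2=is_1e^{-2i\chi}f_1 .
\end{equation}

At $(\e,b)=(0,\beta)$, equation \eqref{weber} is Weber's equation. Put $\nu=-\frac12+i\beta$ and $z=e^{-\pi i/4}\zeta$. The parabolic cylinder function satisfies $D_\nu(z)\sim z^\nu e^{-z^2/4}$ for $|\arg z|<3\pi/4$ \cite[\S12.9]{NIST}, so
\begin{align*}
f_0&=\sqrt2\,e^{\pi i(\nu+1)/4}D_{-\nu-1}(iz),\qquad f_1=\sqrt2\,e^{\pi i\nu/4}D_\nu(z),\\
f_2&=\sqrt2\,e^{-3\pi i(\nu+1)/4}D_{-\nu-1}(-iz).
\end{align*}
The connection formula \cite[\S12.2(v)]{NIST}
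\begin{equation*}
D_\nu(z)=\frac{\Gamma(\nu+1)}{\sqrt{2\pi}}\Bigl(e^{\pi i\nu/2}D_{-\nu-1}(iz)+e^{-\pi i\nu/2}D_{-\nu-1}(-iz)\Bigr)
\end{equation*}
now reads
\begin{equation}\label{rel-0}
f_0-f_2=i\,\frac{\sqrt{2\pi}\,e^{\pi\beta/2}}{\Gamma(\frac12+i\beta)}\,f_1 .
\end{equation}

Along the sequence of poles, $(\e,b)\to(0,\beta)$. By Step 2, the initial data of each $f_j$ at $\zeta=0$ converge, and those of $f_1$ have a nonzero limit. So the coefficient of $f_1$ in \eqref{rel-eps} tends to the one in \eqref{rel-0}. Finally, \eqref{avg} gives $2\chi=\psi-\phi+3\beta\ln2+o(1)$, and $\psi\in2\pi\mathbb{Z}$. This proves \eqref{s1}.
\end{proof}

\section{Proof of the main result}\label{sec-proof}

Take $B=u_0$ and $u=u_k$ from Proposition \ref{prop-pos}. Then (a) holds, and $u$ has $s_2=0$ and $s_1=-\sin\pi\a-ik$.

Let $\tilde u=1/q$ be the real solution of Proposition \ref{prop-neg}, with $\beta=d^2/2$ and with $d^2$, $\phi$ given by \eqref{d}, \eqref{phi}. Since $\beta\ln t=\frac34d^2\ln(-x)$ and
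\begin{equation*}
\sqrt{-x}/\tilde u=r\sin\psi=\sin\Phi(t)+O(t^{-1}),
\end{equation*}
the solution $\tilde u$ satisfies (b). From \eqref{s1} and $|\Gamma(\frac12+i\beta)|^2=\pi/\cosh\pi\beta$, we get
\begin{equation*}
|\tilde s_1|^2=1+e^{2\pi\beta}=k^2+\sin^2\pi\a,\qquad \arg\tilde s_1=\arg(-\sin\pi\a-ik).
\end{equation*}
Thus $\tilde s_1=s_1$. As $|\tilde s_1|>1$, equation \eqref{real} gives $\tilde s_2=0$. Proposition \ref{prop-id} now shows that $\tilde u=u$, and Theorem \ref{main} is proved. \qed

\end{document}
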